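\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\mathbb H}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title[Indefinite $k$-universal lattices]{On indefinite $k$-universal lattices and Steinitz classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11E08, 11E20}
\keywords{universal quadratic forms, local-global principle, hyperbolic modules, Steinitz class}

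\begin{abstract}
We give short proofs of the theorems of He, Hu and Xu on indefinite $k$-universal quadratic lattices over a number field: the local-global principle holds for $k\ge3$, and for $k=2$ it has finitely many exceptions, which occur exactly when the class number is even.

For $k=2$, the local classification is reduced to Nakayama's lemma, with no distinction between dyadic and non-dyadic primes. The exceptions are then found by comparing two Steinitz classes.

For $k=1$, we obtain their criterion for classic lattices without the theory of spinor exceptions.
\end{abstract}
\maketitle

\section{Introduction}

The study of quadratic forms that represent every positive integer goes back to Lagrange, Ramanujan and Dickson. Mordell and Ko asked the corresponding question for representations of forms in $k$ variables. For indefinite forms, strong approximation suggests that such universal properties should be decided locally. Over a number field, however, the class group interferes. Xu and Zhang \cite{XZ} made this precise for $k=1$, and He, Hu and Xu \cite{HHX} settled the case $k\ge2$ as follows (see Definition \ref{def} for the terminology).

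\begin{thm}[{\cite[Theorem 1.1]{HHX}}]\label{main}
Let $F$ be a number field.

(1) If $k\ge3$, the indefinite $k$-universal lattices over $F$ are exactly the locally $k$-universal ones.

(2) The class number of $F$ is even if and only if some locally $2$-universal lattice over $F$ fails to be indefinite $2$-universal. Such lattices fall into finitely many isometry classes.
\end{thm}

They also proved a companion result for classic lattices.

\begin{thm}[{\cite[Theorem 1.2]{HHX}}]\label{classic}
For a number field $F$ the following are equivalent.

(a) Some locally classic $1$-universal lattice over $F$ fails to be classic indefinite $1$-universal.

(b) There is an unramified quadratic extension of $F$ in which each dyadic prime splits.

When they hold, the lattices in (a) fall into infinitely many isometry classes.
\end{thm}

Most of the work in \cite{HHX} goes into Theorem \ref{main}(2). The binary maximal lattices are listed over every local field, and the quaternary $2$-universal lattices are determined by Jordan splittings, separately at non-dyadic and dyadic primes, with the representation theorems of O'Meara and Riehm. Relative spinor norm groups are then computed in order to apply the theory of spinor exceptions of \cite{HSX}. The dyadic results have since been recovered from more general classifications in \cite{HeHu} and \cite{He1}, which rest on Beli's representation theorem in terms of bases of norm generators. For related uses of that theory see \cite{He2} and \cite{He3}.

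In this paper we prove both theorems without these tools (see Corollary \ref{k3}, Theorem \ref{k2} and Theorem \ref{k1}). For $k=2$ the main point is the following. If the reduction of a binary form modulo $\p$ has no non-trivial zero, then in any representation its reduction meets every totally isotropic subspace trivially. At one prime, this shows that a quaternary $2$-universal lattice is maximal (Lemma \ref{nak}), so that it is a hyperbolic module $H(P)=P\oplus P^*$. At all the inert primes of an unramified quadratic extension $E/F$, it shows that $H(P)$ can represent the norm form of $\cO_E$ only if the Steinitz classes of $P$ and $\cO_E$ have the same Artin symbol (Lemma \ref{obs}). The results we quote are textbook ones: the theory of quadratic spaces over local and global fields, strong approximation, Steinitz's theorem and the Hilbert class field.

Several ingredients are not new. Section \ref{sec2} is a condensed form of the argument of \cite[\S2]{HHX}, together with the standard proof of the local-global principle in codimension $\ge3$, which is quoted there from \cite{HSX}. The formal properties of $H(P)$ are classical (cf.\ \cite{Bass}). The two test forms in Lemma \ref{nak} also occur in the proof of \cite[Proposition 4.5]{HHX}, and hyperbolic planes twisted by an ideal occur in the examples of \cite{XZ} and \cite{HHX}. Lemma \ref{obs} is an analogue of the necessary condition in Chevalley's theorem on embedding rings of integers into maximal orders of matrix algebras (\cite{Ch}; see also \cite{XX}). The sources for $k=1$ are given in Section \ref{sec5}.

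\medskip

Our notation follows \cite{OM}. We write $\cO_F$ for the ring of integers of $F$ and $F_\p$ for the completion at a prime $\p$. For finite $\p$, the valuation ring is $\cO_\p$ and $\pi$ is a uniformizer; for archimedean $\p$ we set $\cO_\p=F_\p$. Quadratic spaces and lattices are non-degenerate, with bilinear form $B$ and quadratic form $Q(x)=B(x,x)$. Lattices need not be free. The hyperbolic plane is $\HH$, and $K\to M$ means that $M$ represents $K$. The symmetry in an anisotropic vector $u$ is
\[
\tau_u(x)=x-\frac{2B(x,u)}{Q(u)}\,u .
\]
The spinor norm of $\tau_u\tau_w$ is the square class of $Q(u)Q(w)$, and $O'(V)$ is the kernel of the spinor norm on $O^+(V)$. We use freely that the localizations of a lattice on $V$ may be changed arbitrarily at finitely many finite primes \cite[81:14]{OM}.

\begin{defn}\label{def}
Let $R$ be $\cO_F$ or $\cO_\p$, and let $M$ be an $R$-lattice.

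(1) $M$ is \emph{integral} if $Q(M)\subseteq R$, and \emph{classic} if $B(M,M)\subseteq R$.

(2) $M$ is \emph{$k$-universal} if it is integral and $K\to M$ for every integral $R$-lattice $K$ of rank $k$. For $R=\cO_F$ one says \emph{indefinite $k$-universal}.

(3) An $\cO_F$-lattice $M$ is \emph{locally $k$-universal} if $M_\p$ is $k$-universal at every prime, finite or not. It is \emph{$k$-LNG} if it is locally but not indefinite $k$-universal.

(4) The \emph{classic} versions of (2) and (3) are obtained by reading ``classic'' for ``integral''.
\end{defn}

Section \ref{sec2} disposes of lattices of rank at least $k+3$ and proves Theorem \ref{main}(1). The quaternary locally $2$-universal lattices are determined in Section \ref{sec3}, and Theorem \ref{main}(2) is deduced in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{classic}.

\section{On the rank of a $k$-LNG lattice}\label{sec2}

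We begin by stating the facts on quadratic spaces that will be needed.

\begin{thm}[{\cite[63:22, 63:19, 66:3]{OM}}]\label{spaces}
(1) Let $\p$ be finite and let $U\not\cong\HH$ be a space over $F_\p$ with $\dim U\ge2$. Then some space with the same dimension and determinant as $U$ is not isometric to $U$.

(2) For finite $\p$, every space of dimension $\ge5$ over $F_\p$ is isotropic.

(3) (Hasse--Minkowski) If $W,V$ are spaces over $F$ and $W_\p\to V_\p$ for all $\p$, then $W\to V$.
\end{thm}

\begin{thm}[{Strong approximation, \cite[104:4]{OM}}]\label{sa}
Let $M$ be a lattice on a space $V$ over $F$ which has dimension $\ge3$ and is isotropic at some archimedean prime. Let $T$ be a finite set of finite primes, and let $\sigma_\p\in O'(V_\p)$ for $\p\in T$. Then there is $\sigma\in O'(V)$, as close as desired to $\sigma_\p$ for $\p\in T$, with $\sigma M_\p=M_\p$ for all finite $\p\notin T$.
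\end{thm}

\begin{cor}\label{approx}
With $M$ and $V$ as above, let $K$ be a lattice in $V$. If for each finite $\p$ there is $\sigma_\p\in O'(V_\p)$ with $\sigma_\p K_\p\subseteq M_\p$, then $K\to M$.
\end{cor}

\begin{proof}
Apply Theorem \ref{sa} to the finite set $T=\{\p:K_\p\not\subseteq M_\p\}$. As $M_\p$ is open and $K$ is finitely generated, we get $\sigma K_\p\subseteq M_\p$ for all finite $\p$. Hence $\sigma K\subseteq M$.
\end{proof}

Suppose that $M$ is locally (classic) $k$-universal of rank $\ge3$, and put $V=FM$. Each $V_\p$ represents all spaces of dimension $k$, so $V$ is isotropic at every archimedean prime. Let $K$ be a (classic) integral lattice of rank $k$. By Hasse--Minkowski we may assume $K\subset V$. By Witt's extension theorem there are
\begin{equation}\label{local}
\sigma_\p\in O(V_\p)\quad\text{with}\quad\sigma_\p K_\p\subseteq M_\p\qquad\text{for all finite }\p,
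\end{equation}
and we may take $\sigma_\p=1$ for almost all $\p$. To obtain $K\to M$ it suffices to arrange that $\sigma_\p\in O'(V_\p)$.

\begin{prop}\label{large}
A (classic) $k$-LNG lattice has rank at most $k+2$.
\end{prop}

\begin{proof}
In the above setting, suppose that $\rank M\ge k+3$, so that $U=(FK)^\perp$ has dimension $\ge3$. Symmetries in vectors of $U_\p$ fix $K_\p$ pointwise, so \eqref{local} is preserved when $\sigma_\p$ is multiplied by them on the right. We may thus assume that $\sigma_\p\in O^+(V_\p)$, with spinor norm $t$, say. There are $u,w\in U_\p$ with $Q(u)=tQ(w)\ne0$. Indeed, if $U_\p$ is isotropic, it represents every element of $F_\p$. If not, take a non-trivial zero of $Q(u)-tQ(w)$, which is a form in at least six variables. Now $\sigma_\p\tau_u\tau_w\in O'(V_\p)$, and $K\to M$ by Corollary \ref{approx}.
\end{proof}

\begin{lem}\label{small}
Let $\p$ be finite and $k\ge2$. If a space $V$ over $F_\p$ with $\dim V\le k+2$ represents all spaces of dimension $k$, then $k=2$ and $V\cong\HH\perp\HH$.
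\end{lem}

\begin{proof}
First let $\dim V=k+2$. As $k\ge2$, we can write $V\cong\HH\perp U$. Let $W$ have the same dimension and determinant as $U$. Then $V\cong W\perp W'$, where $W'$ is binary of determinant $-1$. So $W'\cong\HH$, and $W\cong U$ by Witt cancellation. Theorem \ref{spaces}(1) forces $U\cong\HH$.

If $\dim V<k+2$, enlarge $V$ to a space of dimension $k+2$ with non-square determinant. This contradicts the first case.
\end{proof}

\begin{cor}\label{k3}
For $k\ge3$, a lattice $M$ is (classic) indefinite $k$-universal if and only if it is locally (classic) $k$-universal.
\end{cor}

\begin{proof}
\underline{Sufficiency}. By Lemma \ref{small} we have $\rank M\ge k+3$, so Proposition \ref{large} applies.

\underline{Necessity}. Let $N$ be a (classic) integral $\cO_\p$-lattice of rank $k$. Every square class of $F_\p$ meets $\cO_F$, so $F_\p N$ has a diagonalization with entries $a_1,\dots,a_k\in\cO_F$. Take the $\cO_F$-lattice $\langle a_1,\dots,a_k\rangle$ and, if $\p$ is finite, change its localization at $\p$ to $N$. The resulting lattice is (classic) integral, hence represented by $M$. Therefore $N\to M_\p$.
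\end{proof}

\section{On 2-universal quaternary lattices and hyperbolic modules}\label{sec3}

Let $R$ be $\cO_F$ or $\cO_\p$, and let $P$ be a finitely generated projective $R$-module with dual $P^*$. The \emph{hyperbolic module} of $P$ is the integral lattice
\[
H(P)=P\oplus P^*,\qquad Q(x,\xi)=\xi(x).
\]
Any quadratic form $q:P\to R$, degenerate or not, can be written as
\begin{equation}\label{beta}
q(x)=\beta(x)(x)\qquad\text{with }\beta:P\to P^*\text{ linear.}
\end{equation}
For free $P$, take for $\beta$ the upper triangular matrix of coefficients of $q$. In general, $P$ is a direct summand of a free module; pull $q$ back along the projection and restrict the resulting bilinear form to $P$. In particular, the map $x\mapsto(x,\beta(x))$ shows that
\begin{equation}\label{graph}
K\to H(K)\qquad\text{for every integral lattice }K.
\end{equation}

\begin{lem}\label{hyp}
Every integral $R$-lattice $M$ on $\HH\perp\HH$ is isometric to a sublattice of $H(P)$ for some $P$ of rank $2$.
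\end{lem}

\begin{proof}
Write the space as $W\oplus W^*$ with $\dim W=2$ and $Q(x,\xi)=\xi(x)$. Let $P$ be the image of $M$ under the projection to $W$. As $P$ is projective, there is a section $s:P\to M$, and $M=s(P)\oplus(M\cap W^*)$. If $\xi\in M\cap W^*$, then $\xi(x)=2B(s(x),\xi)\in R$ for all $x\in P$, so $\xi\in P^*$. Choose $\beta$ as in \eqref{beta} for $q=Q\circ s$. Then
\[
Q(s(x)+\xi)=\beta(x)(x)+\xi(x),
\]
so $s(x)+\xi\mapsto(x,\beta(x)+\xi)$ embeds $M$ isometrically in $H(P)$.
\end{proof}

The next lemma replaces the analysis of Jordan splittings.

\begin{lem}\label{nak}
Let $\p$ be any finite prime and $L$ an integral $\cO_\p$-lattice of rank $4$. If a sublattice $M\subseteq L$ is $2$-universal, then $M=L$.
\end{lem}

\begin{proof}
Lift an irreducible quadratic polynomial over the residue field and homogenize it. This gives a form $q$ on $\cO_\p^2$ such that $\pi\mid q(x)$ only if $x\in\pi\cO_\p^2$. It is anisotropic, hence non-degenerate. By hypothesis there are linear maps $\varphi,\psi:\cO_\p^2\to M$ with $Q\circ\varphi=q$ and $Q\circ\psi=\pi q$.

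Suppose that $\varphi(x)-\psi(y)\in\pi L$. Since $L$ is integral, $q(x)\equiv\pi q(y)\equiv0\pmod\pi$, so $x\in\pi\cO_\p^2$. Then $\psi(y)\in\pi L$, so $\pi^2\mid\pi q(y)$ and $y\in\pi\cO_\p^2$. Thus the map
\[
\cO_\p^4\longrightarrow L,\qquad(x,y)\longmapsto\varphi(x)-\psi(y)
\]
is injective modulo $\pi$, hence bijective modulo $\pi$. By Nakayama's lemma it is surjective, and its image lies in $M$.
\end{proof}

\begin{prop}\label{quat}
(1) For finite $\p$, the only $2$-universal $\cO_\p$-lattice of rank $\le4$ is $H(\cO_\p^2)$, up to isometry.

(2) An $\cO_F$-lattice of rank $\le4$ is locally $2$-universal if and only if it is isometric to $H(P)$ with $\rank P=2$.
\end{prop}

\begin{proof}
\underline{Sufficiency}. At any prime $\p$, a binary lattice $K$ is free. If it is integral, then $K\to H(K)\cong H(\cO_\p^2)$ by \eqref{graph}. Likewise $H(P)_\p\cong H(\cO_\p^2)$.

\underline{Necessity}. Let $M$ be such a lattice. In (1) it spans $\HH\perp\HH$ by Lemma \ref{small}. In (2) the same holds at each finite prime, so $\rank M=4$. At a real prime the space contains a positive and a negative definite plane, so it has signature $(2,2)$. Hence $FM\cong\HH\perp\HH$ by Hasse--Minkowski. In both cases we may assume $M\subseteq H(P)$ by Lemma \ref{hyp}, and Lemma \ref{nak} gives equality at every finite prime in question.
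\end{proof}

We also recover \cite[Proposition 4.6]{HHX}, although it is not needed below.

\begin{cor}
If $\p$ is dyadic, a classic $2$-universal $\cO_\p$-lattice $M$ has rank $\ge5$. Consequently no number field has a classic $2$-LNG lattice.
\end{cor}

\begin{proof}
As $Q$ is additive modulo $2$ on $M$, the set $M_0=\{x\in M:2\mid Q(x)\}$ is a lattice containing $2M$. Twice an integral binary form is classic, so $(M_0,\frac12Q)$ is $2$-universal. If $\rank M\le4$, Proposition \ref{quat} shows that $M_0$ is self-dual for $B$. Since $B(M,M_0)\subseteq\cO_\p$, we get $M=M_0$. This is absurd, because $M$ represents $1$. The last assertion follows from Proposition \ref{large}.
\end{proof}

\section{Existence and finiteness of 2-LNG lattices}\label{sec4}

We use two classical facts about the class group $\Pic(\cO_F)$.

The first is Steinitz's theorem (cf.\ \cite[\S81]{OM}). A projective $\cO_F$-module $P$ of rank $n$ is isomorphic to a sum $\fa_1\oplus\dots\oplus\fa_n$ of fractional ideals, and it is determined by $n$ and the class $\st(P)=[\fa_1\cdots\fa_n]$ of $\bigwedge^nP$. If $P'\subseteq P$ also has rank $n$, its \emph{index} is the integral ideal $\mathfrak i$ with $\bigwedge^nP'=\mathfrak i\bigwedge^nP$. Thus $\st(P')=[\mathfrak i]\st(P)$, and $\p\mid\mathfrak i$ exactly when $P'_\p\ne P_\p$.

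The second comes from the Hilbert class field (\cite[Chapter VI, \S\S6--7]{Neu}). Here ``unramified'' refers to all primes, including the archimedean ones. The unramified quadratic extensions $E/F$ correspond bijectively to the surjective characters
\[
\chi_E:\Pic(\cO_F)\longrightarrow\{\pm1\},
\]
where $\chi_E(\p)=1$ if $\p$ splits in $E$ and $\chi_E(\p)=-1$ if $\p$ is inert.

\begin{lem}\label{squares}
For $P$ of rank $2$, the isometry class of $H(P)$ depends only on $\st(P)$ modulo squares.
\end{lem}

\begin{proof}
Interchanging the two summands gives $H(\fc)\cong H(\fc^{-1})$ for any fractional ideal $\fc$. Hence
\[
H(\fa\fc\oplus\fc)=H(\fa\fc)\perp H(\fc)\cong H(\fa\fc)\perp H(\fc^{-1})=H(\fa\fc\oplus\fc^{-1}).
\]
The modules at the two ends have Steinitz classes $[\fa][\fc]^2$ and $[\fa]$.
\end{proof}

\begin{lem}\label{obs}
Let $E/F$ be an unramified quadratic extension, and regard $\cO_E$ as an integral binary lattice with quadratic form $N_{E/F}$. If $\rank P=2$ and $\cO_E\to H(P)$, then $\chi_E(\st(P))=\chi_E(\st(\cO_E))$.
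\end{lem}

\begin{proof}
Write the representation as $x\mapsto(f(x),g(x))$, so that $N_{E/F}(x)=g(x)(f(x))$. Then $f:\cO_E\to P$ is injective. Let $\p$ be inert in $E$. If $f(x)\in\p P$, then $N_{E/F}(x)\in\p$, and so $x\in\p\cO_E$. Hence $f$ is injective modulo $\p$, and $f(\cO_E)_\p=P_\p$ by Nakayama's lemma. The index of $f(\cO_E)$ in $P$ is therefore a product of split primes, on which $\chi_E$ is trivial.
\end{proof}

We can now complete the proof of Theorem \ref{main}.

\begin{thm}\label{k2}
The $2$-LNG lattices over $F$ lie in the genus of the form $xy+zw$ and make up at most $[\Pic(\cO_F):\Pic(\cO_F)^2]$ isometry classes. They exist if and only if the class number of $F$ is even.
\end{thm}

\begin{proof}
By Propositions \ref{large} and \ref{quat}, a $2$-LNG lattice is isometric to some $H(P)$ with $\rank P=2$. Together with Lemma \ref{squares}, this gives the first assertion.

\underline{Necessity}. If the class number is odd, every ideal class is a square. For any integral binary lattice $K$ we then have $K\to H(K)\cong H(P)$, by \eqref{graph} and Lemma \ref{squares}. So no $H(P)$ is $2$-LNG.

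\underline{Sufficiency}. If the class number is even, $F$ has an unramified quadratic extension $E$. Choose an ideal $\fa$ with $\chi_E(\fa)\ne\chi_E(\st(\cO_E))$. The lattice $H(\fa\oplus\cO_F)$ is locally $2$-universal by Proposition \ref{quat}, and it does not represent $\cO_E$ by Lemma \ref{obs}.
\end{proof}

The proof exhibits both the exceptional lattice and a binary lattice that it misses. The exceptional lattice may even be $H(\cO_F^2)$.

\begin{ex}
Over $F=\mathbb Q(\sqrt{-15})$, the form $xy+zw$ is $2$-LNG, although it represents every free integral binary lattice.
\end{ex}

\begin{proof}
The field $E=F(\sqrt5)=F(\sqrt{-3})$ is unramified over $F$, since the orders $\cO_F[\frac{1+\sqrt5}2]$ and $\cO_F[\frac{1+\sqrt{-3}}2]$ have the coprime discriminants $5$ and $-3$. The first order is free, and its index in $\cO_E$ is the prime $\mathfrak q$ with $\mathfrak q^2=5\cO_F$. As $-3$ is not a square modulo $5$, this prime is inert in $E$. So $\chi_E(\st(\cO_E))=-1$, and $H(\cO_F^2)$ does not represent $\cO_E$. The statement on free lattices is \eqref{graph}.
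\end{proof}

\section{Existence of 1-LNG lattices in the classic case}\label{sec5}

In the necessity part below we use the same symmetries as \cite[Theorem 6.1]{HHX}, but apply Corollary \ref{approx} directly. For sufficiency we write the lattices down and check by reciprocity that they do not represent $1$. This is an elementary instance of the obstruction studied in \cite{CTX}.

One dyadic lemma is needed. It is a special case of \cite[Proposition 2.17]{XZ}, and we prove it by the successive approximation familiar from the theory of the quadratic defect.

\begin{lem}\label{dyadic}
For dyadic $\p$, the classic form $2xy+\pi x^2+z^2$ represents every $a\in\cO_\p$.
\end{lem}

\begin{proof}
Put $e=\ord_\p(2)$ and $r=a-\pi x^2-z^2$, starting from $x=z=0$. Suppose that $m=\ord_\p(r)<2e$. The residue field is perfect of characteristic $2$, so $r\equiv\epsilon^2\pi^m\pmod{\pi^{m+1}}$ for a unit $\epsilon$. Add $\epsilon\pi^j$ to $z$ if $m=2j$, and to $x$ if $m=2j+1$. The cross term has order at least $e+j$, respectively $e+j+1$, which exceeds $m$ because $j<e$. So $\ord_\p(r)$ increases, and after finitely many steps $4\mid r$.

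If now $2\mid x$, replace $x$ by $2$, which preserves $4\mid r$. In either case $x\mid2$, and we take $y=r/(2x)\in\cO_\p$.
\end{proof}

\begin{thm}\label{k1}
Classic $1$-LNG lattices over $F$ exist if and only if all dyadic primes split in some unramified quadratic extension $E/F$. If so, there are infinitely many pairwise non-isometric free ones.
\end{thm}

\begin{proof}
\underline{Necessity}. Assume that there is no such $E$. Then $\Pic(\cO_F)$ is generated by the squares and the dyadic primes. Let $M$ be locally classic $1$-universal and $V=FM$.

We first check that $\rank M\ge3$. Fix a dyadic prime $\p$. As $M_\p$ represents $1$ and $\pi$, its rank is not $1$. If the rank is $2$, a vector with $Q=1$ splits off, and $M_\p\cong\langle1,-d\rangle$ with $d\in\cO_\p$. This form represents every square class, so $d=\delta^2$ by the non-degeneracy of the Hilbert symbol \cite[63:13]{OM}. But $\pi=(x-\delta y)(x+\delta y)$ has no solution in $\cO_\p$, because the two factors are congruent modulo $2$.

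Let $K$ be a classic lattice of rank $1$, and choose $\sigma_\p$ as in \eqref{local}. Since $M$ is classic, $\tau_uM_\p=M_\p$ whenever $u\in M_\p$ and $Q(u)\mid2$. So \eqref{local} is preserved when $\sigma_\p$ is multiplied on the left by such a symmetry. As $M_\p$ represents $1$, we may assume that $\sigma_\p\in O^+(V_\p)$, with spinor norm $t_\p$, where $t_\p=1$ for almost all $\p$. Write
\[
\prod_\p\p^{\ord_\p(t_\p)}=a\,\mathfrak b^2\mathfrak d
\]
with $a\in F^\times$, a fractional ideal $\mathfrak b$ and a product $\mathfrak d$ of dyadic primes. By Hasse--Minkowski, $V$ represents $1$ and $a$, so some $\rho\in O^+(V)$ has spinor norm $a$. Replace $K$ by $\rho K$ and $\sigma_\p$ by $\sigma_\p\rho^{-1}$. Then $\ord_\p(t_\p)$ is even at every non-dyadic prime. Changing $t_\p$ by a square, we may therefore assume at every finite prime that $t_\p\in\cO_\p$ and $t_\p\mid2$. Choose $u,w\in M_\p$ with $Q(u)=1$ and $Q(w)=t_\p$. Then $\tau_u\tau_w\sigma_\p\in O'(V_\p)$, and $K\to M$ by Corollary \ref{approx}. Hence $M$ is not classic $1$-LNG.

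\medskip

\underline{Sufficiency}. Write $E=F(\sqrt c)$. Since $E/F$ is unramified, $c\,\cO_F=\fc^2$ for a fractional ideal $\fc$. Choose $\fa$ with $\chi_E(\fa)=-1$, and let $V=F^3$ with
\[
Q(x,y,z)=xy+cz^2 .
\]
At a dyadic prime $c$ is a square, so $V_\p$ is isometric to the space of the form $x(2y+\pi x)+z^2$. Fix a lattice $D_\p$ on $V_\p$ with this form. For each non-zero integral ideal $\fm$ prime to $2$, define a classic lattice $M(\fm)$ on $V$ by
\[
M(\fm)_\p=\begin{cases}
(\fa\oplus\fa^{-1}\oplus\fm\fc^{-1})_\p&\text{if $\p$ is non-dyadic},\\
D_\p&\text{if $\p$ is dyadic}.
\end{cases}
\]
It is locally classic $1$-universal. This follows from Lemma \ref{dyadic} at the dyadic primes, and from the term $xy$ at all other primes.

Suppose that $(x,y,z)\in M(\fm)$ satisfies $xy=1-cz^2$. Then $x\ne0$, as $c$ is not a square. Let $\p$ be inert in $E$. It is non-dyadic, so $cz^2\in\cO_\p$. Moreover $cz^2\not\equiv1\pmod\p$, since otherwise $c$ would be a square in $F_\p$ by Hensel's lemma. Thus $xy$ is a unit at $\p$. The ideals $x\fa^{-1}$ and $y\fa$ are integral at $\p$ and have product $xy\,\cO_F$, so $\ord_\p(x\fa^{-1})=0$. Hence only split primes occur in $x\fa^{-1}$, which contradicts $\chi_E(\fa)=-1$. So $M(\fm)$ does not represent $1$, and it is classic $1$-LNG.

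Finally, $M(\fm)$ has index $\fm$ in $M(\cO_F)$. Its volume is thus $\fm^2$ times that of $M(\cO_F)$, so different ideals $\fm$ give non-isometric lattices. The lattice $M(\fm)$ is free when $[\fm]=\st(M(\cO_F))^{-1}$, and this class contains infinitely many integral ideals prime to $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Lectures on topics in algebraic $K$-theory}, Tata Institute of Fundamental Research, Bombay, 1967, Chapter 5.

\bibitem{Ch} C. Chevalley, \emph{L'arithm\'etique dans les alg\`ebres de matrices}, Hermann, Paris, 1936.

\bibitem{CTX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem{He1} Z. He, \emph{On classic $n$-universal quadratic forms over dyadic local fields}, arXiv:2206.04885.

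\bibitem{He2} Z. He, \emph{On $n$-ADC integral quadratic lattices over algebraic number fields}, Doc. Math. \textbf{30} (2025), 981--1022.

\bibitem{He3} Z. He, \emph{Local information of ADC quadratic lattices over algebraic number fields}, arXiv:2601.05585.

\bibitem{HeHu} Z. He and Y. Hu, \emph{On $n$-universal quadratic forms over dyadic local fields}, arXiv:2204.01997.

\bibitem{HHX} Z. He, Y. Hu and F. Xu, \emph{On indefinite $k$-universal integral quadratic forms over number fields}, arXiv:2201.10730.

\bibitem{HSX} J. S. Hsia, Y. Y. Shao and F. Xu, \emph{Representations of indefinite quadratic forms}, J. Reine Angew. Math. \textbf{494} (1998), 129--140.

\bibitem{Neu} J. Neukirch, \emph{Algebraic number theory}, Springer, Berlin, 1999.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, Berlin, 1963.

\bibitem{XX} J. Xie and F. Xu, \emph{Integral embeddings of central simple algebras over number fields}, arXiv:2502.04743.

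\bibitem{XZ} F. Xu and Y. Zhang, \emph{On indefinite and potentially universal quadratic forms over number fields}, arXiv:2004.02090.

\end{thebibliography}

\end{document}
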